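\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The least order of an $F$-irregular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A graph is $F$-irregular if no two of its vertices lie in the same number of copies of $F$. Such graphs were recently shown to exist for every pattern $F$ with at least two edges. For connected patterns on $k$ vertices, the general constructions need at least exponentially many vertices. We prove that $O(k)$ vertices suffice for every pattern with at least two edges, and that $k+o(k)$ suffice when $F$ has minimum degree at least three. For minimum degree at least five, $k+8\sqrt k+O(1)$ vertices suffice, and every larger order occurs as well. This is best possible apart from the constant $8$: the least order of a $K_k$-irregular graph is $k+\sqrt{8k}+O(k^{1/4})$.
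\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Every graph with at least two vertices has two vertices of equal degree \cite{behzad}. Chartrand, Holbert, Oellermann and Swart \cite{chos} proposed to count copies of a fixed pattern $F$ in place of edges; see also \cite{ceo}. The \emph{$F$-degree} of a vertex $v$ of a host $G$ is the number of subgraphs of $G$ that contain $v$ and are isomorphic to $F$. The host is \emph{$F$-irregular} if it has at least two vertices and no two of them have the same $F$-degree. It was conjectured in \cite{chos} that every connected pattern on at least three vertices has such a host.

Existence is now settled. Schreib \cite{schreib} proved the conjecture for noncomplete patterns, and Dovzhenok and Filuta \cite{df}, in work dating from 2024, proved it for all connected patterns. Dovzhenok \cite{disc} treated disconnected patterns with at least two edges; with fewer edges there is no host. Zhang \cite{zhang} found regular hosts for all connected patterns other than stars.

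We ask how large the host has to be. Let $\mu(F)$ be the least order of an $F$-irregular graph, and let $k=|V(F)|$. In a graph with at most $k$ vertices all $F$-degrees agree, so $\mu(F)\ge k+1$. The known upper bounds are far from this, because they fix $F$ and let the host grow until leading terms dominate. The host of \cite{schreib} has more than $4^k$ vertices, and the conditions imposed in \cite{df} require more than $(k-2)!$. For $F=K_k$, graphs of order $2k+4$ were proposed in \cite{chos}, but Dovzhenok \cite{note} observed that they fail for $k=5$ and $k\ge7$. We know of no earlier subexponential bound valid for all patterns.

We show that the trivial lower bound is always correct up to a constant factor, and that it is asymptotically correct once the minimum degree $\delta(F)$ is at least three.

\begin{theorem}
\label{thm:main}
There is an absolute constant $n_0$ such that the following hold for every graph $F$ with $k$ vertices and at least two edges.
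\begin{enumerate}
\item[(i)] There is a connected $F$-irregular graph of order at most $\max\{58k,n_0\}$.
\item[(ii)] If $\delta(F)\ge3$, there is a connected $F$-irregular graph of every order $n\ge n_0$ with $n-n^{0.92}\ge k$. In particular, $\mu(F)\le k+O(k^{0.92})$.
\item[(iii)] If $\delta(F)\ge5$, there is a connected $F$-irregular graph of every order $n\ge n_0$ with $n-8\sqrt n\ge k$. In particular, $\mu(F)\le k+8\sqrt k+O(1)$.
\end{enumerate}
\end{theorem}

Complete patterns show that the square root in (iii) is necessary.

\begin{theorem}
\label{thm:clique}
As $k\to\infty$, we have $\mu(K_k)=k+\sqrt{8k}+O(k^{1/4})$.
\end{theorem}

Thus the maximum of $\mu(F)-k$ over all patterns of order $k$ and minimum degree at least five is $\Theta(\sqrt k)$. We do not know whether $\mu(F)=k+o(k)$ also holds for minimum degree at most two, or whether complete patterns are asymptotically the worst.

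The hosts in (ii) and (iii) consist of a clique and fewer than $\sqrt n$ further vertices, called tails. The tails represent the classes of several partitions of the clique, and the classes containing a vertex act as the digits of its $F$-degree. A copy of $F$ may cover nearly the whole host, so the main task is to control, uniformly in $F$, the copies that use several tails. Section~\ref{sec:partitions} builds the partitions, and Sections~\ref{sec:sparse} and~\ref{sec:dense} treat moderate and large minimum degree. Section~\ref{sec:small} handles minimum degree one and two by counting roots of polynomials. Section~\ref{sec:clique} proves Theorem~\ref{thm:clique}.

Comparison by neighbourhood inclusion and the threshold-type host of Section~\ref{sec:small} go back to \cite{df,schreib}. The use of tails to separate the vertices of a clique is taken from \cite{schreib}. A digit encoding of rooted counts, by lexicographic products and for fixed $F$, appears in \cite{zhang}. None of the existence theorems above is used in our proofs.

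\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple, and copies need not be induced. Write $(x)_j=x(x-1)\dotsm(x-j+1)$, and recall that $(x)_j\ge(x/e)^j$ for integers $0\le j\le x$. Unless stated otherwise, asymptotic estimates are uniform in $F$.

An \emph{embedding} is an injective homomorphism $F\to G$. It \emph{uses} the images of the vertices and edges of $F$, and \emph{avoids} the other vertices of $G$. Let $C(v)$ be the number of embeddings that use $v$. This is $|\operatorname{Aut}F|$ times the $F$-degree, so our aim is to make $C$ injective.

Suppose that deleting the isolated vertices of $F$ leaves a graph $F_0$ of order $k_0$, and that $G$ has $n>k$ vertices. The number of embeddings of $F$ avoiding $v$ is $(n-1-k_0)_{k-k_0}$ times the corresponding number for $F_0$. Hence $G$ is $F$-irregular exactly when it is $F_0$-irregular. We may therefore assume that $\delta=\delta(F)\ge1$. The degree of $a\in V(F)$ is denoted by $d_a$.

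For distinct $u,v\in V(G)$, let $\Delta(u,v)$ be the number of embeddings that avoid $v$ and use an edge $ux$ with $x\notin N(v)$. Then
\begin{equation}
\label{eq:exchange}
C(u)-C(v)=\Delta(u,v)-\Delta(v,u).
\end{equation}
Indeed, embeddings using both vertices cancel. Exchanging $u$ and $v$ matches up those that use exactly one of them and join it only to common neighbours.

Say that $v$ \emph{dominates} $u$ if $N(u)\setminus\{v\}\subset N(v)$. Then $\Delta(u,v)=0$, so $C(u)<C(v)$ as soon as one embedding avoids $u$ and uses an edge $vx$ with $x\notin N(u)$.

In Sections~\ref{sec:sparse} and~\ref{sec:dense} the host consists of a clique $R$ of order $N\ge k$ and an independent set $T$ of \emph{tails}. A tail $c$ has neighbourhood $X_c\subset R$, of size $D_c$ with $\delta\le D_c\le N-2$. Such a host is connected. Each $u\in R$ dominates each tail $c$, and an embedding into $R$ can use an edge $ux$ with $x\notin X_c$. So $C(c)<C(u)$, and it remains to make $C$ injective on $T$ and on $R$. Put
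\begin{align*}
\alpha(D)&=\sum_{a\in V(F)}(D)_{d_a}\,(N-d_a)_{k-1-d_a},\\
\beta(D)&=\sum_{a\in V(F)}d_a\,(D-1)_{d_a-1}\,(N-1-d_a)_{k-1-d_a}.
\end{align*}
Exactly $\alpha(D_c)$ embeddings use $c$ and no other tail. If $u\in X_c$ and $v\in R\setminus X_c$, exactly $\beta(D_c)$ of these use the edge $uc$ and avoid $v$. Both functions are positive for $D\ge\delta$, and termwise comparison gives
\begin{equation}
\label{eq:ratio}
\max\Bigl\{\frac{\alpha(D')}{\alpha(D)},\ \frac{\beta(D')}{\beta(D)}\Bigr\}\le\Bigl(\frac{D'}{D}\Bigr)^{\delta-1}\qquad(\delta\le D'<D).
\end{equation}

\section{Three partitions}
\label{sec:partitions}

Fix constants $0<\gamma_1<\gamma_2<\gamma_3<1/2$ with sum $1$. Put
\[
s_j=\lceil 2n^{\gamma_j}\rceil,\qquad N=n-s_1-s_2-s_3,
\]
so that $s_1s_2s_3=(8+o(1))N$.

\begin{lemma}
\label{lem:partitions}
For large $n$, a set $R$ of size $N$ has partitions $\mathcal P_1,\mathcal P_2,\mathcal P_3$, where $\mathcal P_j$ has $s_j$ classes, with the following properties.
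\begin{enumerate}
\item[(a)] The classes of $\mathcal P_j$ have distinct sizes between $N/(3s_j)+1$ and $2N/s_j$. Any two such sizes $D'<D$ satisfy $D'/D\le1-1/(2s_j)$.
\item[(b)] Three classes, one from each partition, have at most one common element.
\item[(c)] If $Y,Y'\in\mathcal P_3$ and $|Y|<|Y'|$, then $|X\cap Y|\le|X\cap Y'|$ for every $X\in\mathcal P_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le i\le s_j$ put $p_{j,i}=s_j^{-1}+s_j^{-2}\bigl(i-(s_j+1)/2\bigr)$. For fixed $j$ these numbers have sum $1$, lie between $1/(2s_j)$ and $3/(2s_j)$, and increase in steps of $s_j^{-2}$. So (a) holds provided the $i$th class of $\mathcal P_j$ has size $Np_{j,i}+o(N/s_j^2)$. Note that $N/s_j^2\to\infty$. Choose $\mathcal P_3$ with class sizes within $1$ of the numbers $Np_{3,i}$.

Next list the pairs $(m,i)$, where $m\ge1$ and $1\le i\le s_1$, in nondecreasing order of $m/p_{1,i}$. Their second coordinates form an infinite word. Consider its prefix of length $D$, and let $x$ be the last ratio reached. The letter $i$ occurs in this prefix between $xp_{1,i}-1$ and $xp_{1,i}$ times. Summing over $i$ gives $D\le x\le D+s_1$, so the number of occurrences is within $2$ of $Dp_{1,i}$.

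Label the elements of each $Y\in\mathcal P_3$ by the letters of the prefix of length $|Y|$, and let $\mathcal P_1$ be the partition by labels. Property (c) is immediate. The $i$th class of $\mathcal P_1$ has size $Np_{1,i}+O(s_3)$, and $s_3=o(N/s_1^2)$ because $\gamma_3+2\gamma_1<1$.

Call the sets $X\cap Y$, with $X\in\mathcal P_1$ and $Y\in\mathcal P_3$, cells. Their sizes $a_\ell$ are at most $(9/4+o(1))N/(s_1s_3)$. Choose integers $b_i$ with sum $N$, each within $1$ of $Np_{2,i}$. Then $a_\ell b_i/N\le27/64+o(1)<1$. The matrix $(a_\ell b_i/N)$ has row sums $a_\ell$, column sums $b_i$ and entries in $[0,1]$. By the integrality theorem for network flows \cite{ff}, some $0$--$1$ matrix has the same row and column sums. Distribute the elements of each cell among the classes of $\mathcal P_2$ according to the corresponding row. This gives (b).
\end{proof}

By (b), an element of $R$ is determined by its three classes. Hence, for $J\subset\{1,2,3\}$ and classes $X_j\in\mathcal P_j$,
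\begin{equation}
\label{eq:spread}
\Bigl|\bigcap_{j\in J}X_j\Bigr|\le\prod_{j\notin J}s_j\le9N\prod_{j\in J}s_j^{-1}.
\end{equation}

\section{Moderate minimum degree}
\label{sec:sparse}

Let $n$ be large and $3\le\delta\le n^{0.55}$. Choose parameters from the following table, so that $\delta\ge d$, and assume that $k\le n-n^{1-\rho}$.
\begin{center}
\begin{tabular}{lccccc}
\toprule
 & $d$ & $\rho$ & $\gamma_1$ & $\gamma_2$ & $\gamma_3$\\
\midrule
$\delta\in\{3,4\}$ & $3$ & $0.08$ & $0.20$ & $0.31$ & $0.49$\\
$5\le\delta\le n^{0.55}$ & $5$ & $0.50$ & $0.25$ & $0.32$ & $0.43$\\
\bottomrule
\end{tabular}
\end{center}
In both rows, $\rho+\gamma_{j+1}<(d-1)\gamma_j$ and $d\gamma_j<(d-1)\gamma_{j+1}$ for $j=1,2$. Therefore
\begin{equation}
\label{eq:scales}
n^{\rho}s_j^{1-d}=o(1/s_{j+1}),\qquad (s_j/s_{j+1})^{d-1}=o(1/s_j)\qquad(j=1,2).
\end{equation}

Make the set $R$ of Lemma~\ref{lem:partitions} a clique. For each class of $\mathcal P_j$ add a tail $c$ whose neighbourhood $X_c$ is that class. We say that $c$ has \emph{level} $j$, and write $s(c)=s_j$. The host has order $n$. Every $D_c$ is at least $\delta$, since $N/(3s_3)\sim n^{1-\gamma_3}/6$. The quantity $\sigma=N-k+1$ is at least $n^{1-\rho}/2$.

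\begin{lemma}
\label{lem:several}
Let $c$ be a tail and $j\in\{1,2\}$. The number of embeddings that use $c$ and another tail of level at least $j$ is $o(\alpha(D_c)/s_{j+1})$. If $u\in X_c$ and $v\in R\setminus X_c$, the number of these that use the edge $uc$ and avoid $v$ is $o(\beta(D_c)/s_{j+1})$.
\end{lemma}

\begin{proof}
We prove the second statement. Fix the preimage $a$ of $c$ and the preimage $b\in N_F(a)$ of $u$. Put
\[
\beta_{a,b}=(D_c-1)_{d_a-1}(N-1-d_a)_{k-1-d_a}.
\]
These numbers sum to $\beta(D_c)$. Fix also the other tails $c_1,\dots,c_m$ that are used, and their preimages $a_1,\dots,a_m$. The set $I=\{a,a_1,\dots,a_m\}$ must be independent in $F$.

Consider the injections $\psi\colon V(F)\setminus I\to R\setminus\{v\}$ with $\psi(b)=u$ and $\psi(N_F(a))\subset X_c$. Their number is
\[
(D_c-1)_{d_a-1}(N-1-d_a)_{k-1-m-d_a}\le\sigma^{-m}\beta_{a,b}.
\]
Choose one uniformly at random. Suppose that $y\ne b$ is adjacent to some $a_i$, and let $A_y$ be the intersection of the sets $X_{c_i}$ over all such $i$. For $\psi$ to give an embedding, we need $\psi(y)\in A_y$. Distinct classes of the same level are disjoint, so \eqref{eq:spread} and Lemma~\ref{lem:partitions}(a) give
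\[
\frac{|A_y|}{N}\le9\prod_{i:\,a_iy\in E(F)}\frac1{s(c_i)},\qquad
\frac{|X_c\cap A_y|}{D_c-1}\le27\prod_{i:\,a_iy\in E(F)}\frac1{s(c_i)}.
\]
A uniformly random injection into an $M$-element set sends $\ell$ given points into prescribed sets of sizes $m_1,\dots,m_\ell$ with probability at most $\prod_i m_i/(M)_\ell\le\prod_i(em_i/M)$. Apply this first to $N_F(a)\setminus\{b\}$, which is mapped into $X_c\setminus\{u\}$. Then apply it, conditionally, to the remaining vertices, which have at least $N/2$ available images. The probability that $\psi$ gives an embedding is thus at most
\[
\prod_{i=1}^m\bigl(100/s(c_i)\bigr)^{|N_F(a_i)\setminus\{b\}|}.
\]
The probability is zero if some $a_i$ is adjacent to $b$ while $u\notin X_{c_i}$. So our choices account for at most $\beta_{a,b}\prod_iw(a_i,c_i)$ embeddings, where
\[
w(a',c')=
\begin{cases}
\sigma^{-1}(100/s(c'))^{d}&\text{if }a'b\notin E(F),\\
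\sigma^{-1}(100/s(c'))^{d-1}&\text{if }a'b\in E(F)\text{ and }u\in X_{c'},\\
0&\text{otherwise.}
\end{cases}
\]
Let $W_j$ be the sum of $w(a',c')$ over all $a'\in V(F)$ and all tails $c'$ of level at least $j$. Level $l$ has $s_l$ tails, exactly one of which is adjacent to $u$. Hence \eqref{eq:scales} gives
\[
W_j=O\bigl(k\sigma^{-1}s_j^{1-d}\bigr)=O\bigl(n^\rho s_j^{1-d}\bigr)=o(1/s_{j+1}).
\]
We may list a tail of level at least $j$ first among $c_1,\dots,c_m$. Summing over all choices then gives at most $\beta(D_c)W_j\sum_{m\ge1}W_1^{m-1}$ embeddings, as required.

The first statement is proved in the same way with $b$, $u$ and $v$ omitted. The summand of $\alpha(D_c)$ indexed by $a$ replaces $\beta_{a,b}$, and only the first case in the definition of $w$ occurs.
\end{proof}

This estimate is too weak to separate two tails of level $3$ in the presence of tails of level $1$. There we use an exact comparison. Call an embedding \emph{$c$-mixed} if it uses the level-$3$ tail $c$, at least one tail of level $1$, and no further tail of level $2$ or $3$.

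Let $c,c'$ have level $3$, with $D_c<D_{c'}$. The sets $X_c$ and $X_{c'}$ are disjoint. By Lemma~\ref{lem:partitions}(c), there is an involution $\pi$ of $R$ that preserves every class of $\mathcal P_1$ and maps $X_c$ into $X_{c'}$. If $u\in X_c$ and $v\in X_{c'}$ lie in the same class of $\mathcal P_1$, we may arrange that $\pi$ exchanges them. Applying $\pi$ and replacing $c$ by $c'$ gives an injection
\begin{equation}
\label{eq:mixed}
\{c\text{-mixed embeddings}\}\longrightarrow\{c'\text{-mixed embeddings}\}.
\end{equation}
When $\pi(u)=v$, it takes embeddings that use $uc$ and avoid $v$ to embeddings that use $vc'$ and avoid $u$.

\begin{proposition}
\label{prop:sparse}
For large $n$, the host of this section is $F$-irregular.
\end{proposition}

\begin{proof}
By \eqref{eq:ratio} and Lemma~\ref{lem:partitions}(a), two tails of level $j$ with $D_c<D_{c'}$ satisfy
\begin{equation}
\label{eq:gap}
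\alpha(D_{c'})-\alpha(D_c)\ge\frac{\alpha(D_c)}{2s_j},\qquad
\beta(D_{c'})-\beta(D_c)\ge\frac{\beta(D_c)}{2s_j}.
\end{equation}
If $c$ has level $j$ and $c''$ has a higher level, then $D_{c''}/D_c\le6s_j/s_{j+1}$. So \eqref{eq:ratio} and \eqref{eq:scales} give
\begin{equation}
\label{eq:levels}
\alpha(D_{c''})=o(\alpha(D_c)/s_j),\qquad\beta(D_{c''})=o(\beta(D_c)/s_j).
\end{equation}

We first separate the tails. Lemma~\ref{lem:several} gives $C(c)=(1+o(1/s_2))\alpha(D_c)$. By \eqref{eq:levels} this separates tails of different levels, and by \eqref{eq:gap} it separates tails within level $1$ or within level $2$. For tails of level $3$ with $D_c<D_{c'}$, the injection \eqref{eq:mixed} and the case $j=2$ of Lemma~\ref{lem:several} give
\[
C(c')-C(c)\ge\alpha(D_{c'})-\alpha(D_c)-o(\alpha(D_c)/s_3)>0.
\]

Now let $u,v\in R$ be distinct. By Lemma~\ref{lem:partitions}(b), there is a least $j$ such that they lie in different classes of $\mathcal P_j$. Let these classes be $X_c\ni u$ and $X_{c'}\ni v$, named so that $D_c<D_{c'}$. Apart from $c$, at most two tails are adjacent to $u$ but not to $v$, and they have level higher than $j$. If $j\le2$, Lemma~\ref{lem:several} and \eqref{eq:levels} give
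\[
\Delta(u,v)\le(1+o(1/s_j))\beta(D_c)<\beta(D_{c'})\le\Delta(v,u).
\]
If $j=3$, then $c$ is the only tail adjacent to $u$ but not to $v$. We may use \eqref{eq:mixed} with $\pi(u)=v$, and obtain
\[
\Delta(v,u)-\Delta(u,v)\ge\beta(D_{c'})-\beta(D_c)-o(\beta(D_c)/s_3)>0.
\]
In both cases $C(u)<C(v)$ by \eqref{eq:exchange}.
\end{proof}

\section{Large minimum degree}
\label{sec:dense}

Now assume that $\delta>n^{0.55}$ and $k\le n-8\sqrt n$. Each tail will be joined to the complement of a class. For $1\le j\le5$ put $s_j=\lfloor2\sqrt n/(9+j)\rfloor$, and let $N=n-\sum_js_j$. Then $N\ge n-0.85\sqrt n$, so $N-k\ge7.15\sqrt n$.

For each $j$ choose $s_j$ distinct integers with sum $N$, all within $s_j/2+1$ of $N/s_j$. To find them, take $s_j$ consecutive integers and add $1$ to some of the largest. Since $N/s_j\sim(9+j)\sqrt n/2$, for large $n$ all these integers lie between $4.8\sqrt n$ and $7.1\sqrt n$. Moreover, those chosen for $j+1$ exceed those chosen for $j$ by at least $\sqrt n/4$.

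Take five independent, uniformly random partitions of an $N$-set $R$ with these class sizes. Two given elements share a class in all five partitions with probability $O(n^{-5/2})$. The intersection of two classes from different partitions has a hypergeometric size with mean $O(1)$, so it exceeds $n^{1/4}$ with probability at most $e^{-n^{1/4}}$. By the union bound, we may fix partitions which together separate all elements of $R$, and in which any two distinct classes have at most $n^{1/4}$ common elements.

Make $R$ a clique. For each class $M_c$ add a tail $c$ with $X_c=R\setminus M_c$. The host has order $n$, and $D_c\ge k>\delta$ for every tail.

\begin{lemma}
\label{lem:dense}
Let $E$ be the number of embeddings that use at least two tails. For large $n$, every tail $c$ satisfies $E\le n^{-10}\min\{\alpha(D_c),\beta(D_c)\}$.
\end{lemma}

\begin{proof}
Put $\Lambda=\log\frac{N}{N-\delta}$. Then $\Lambda\ge\delta/N$, so $\Lambda\sqrt n\ge n^{0.05}$. Let $h=|M_c|$ and
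\[
p=\frac{(N-h)_\delta}{(N)_\delta}=\frac{(N-\delta)_h}{(N)_h}.
\]
A vertex of degree $\delta$ contributes $(N)_{k-1}p$ to $\alpha(D_c)$. Its contribution to $\beta(D_c)$ is this number multiplied by $\delta(N-k+1)/(D_c(N-\delta))\ge n^{-2}$.

We claim that $p\ge e^{-(1+o(1))\Lambda h}$. If $N-\delta<N^{0.6}$, then $\Lambda\to\infty$, and the bound $(N-\delta)_h\ge((N-\delta)/e)^h$ gives $p\ge e^{-(\Lambda+1)h}$. Otherwise use
\[
p=\prod_{i=0}^{h-1}e^{-\Lambda}\Bigl(1-\frac{i\delta}{(N-\delta)(N-i)}\Bigr),
\]
in which each subtracted fraction is $O(n^{-0.1}\delta/N)$. This proves the claim, and hence
\begin{equation}
\label{eq:single}
\min\{\alpha(D_c),\beta(D_c)\}\ge(N)_{k-1}\,e^{-(7.1+o(1))\Lambda\sqrt n}.
\end{equation}

Next fix $m\ge2$ tails and their preimages, which can be done in at most $n^{2m}$ ways. The preimages must form an independent set. Let $U$ be the union of the corresponding classes. Any two classes cover at least $9.5\sqrt n$ elements, and each element lies in only five classes. Therefore
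\[
|U|\ge\max\{9.5,\,0.96m\}\sqrt n\ge(8+m/10)\sqrt n.
\]
Add $N-k+m$ dummy vertices to the other $k-m$ vertices of $F$, and map the resulting set onto $R$ by a uniformly random bijection. For this to give an embedding, each element of $U$ must avoid a specified set of at least $\delta$ preimages.

We apply Br\'egman's theorem \cite{bregman}: a square $0$--$1$ matrix with positive row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. Index the rows by $R$ and mark the permitted preimages. As $(r!)^{1/r}$ increases with $r$, the probability of an embedding is at most $\theta^{|U|}$, where
\[
\theta=\frac{((N-\delta)!)^{1/(N-\delta)}}{(N!)^{1/N}}.
\]
Stirling's formula gives $\log\theta\le-\Lambda+O\bigl(\log(N-\delta)/(N-\delta)\bigr)$. The error is $o(\Lambda)$: for $\delta\le N/2$ it is $O(\log n/n)$, and otherwise it is $o(1)$ while $\Lambda\ge\log2$. Consequently
\[
E\le(N)_{k-1}\sum_{m\ge2}n^{2m}e^{-(1-o(1))(8+m/10)\Lambda\sqrt n}\le(N)_{k-1}\,e^{-8\Lambda\sqrt n}
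\]
for large $n$. Together with \eqref{eq:single}, this proves the lemma.
\end{proof}

\begin{proposition}
\label{prop:dense}
For large $n$, the host of this section is $F$-irregular.
\end{proposition}

\begin{proof}
The numbers $D_c$ are distinct. By \eqref{eq:ratio}, if $D_{c'}<D_c$, then $\alpha(D_{c'})\le(1-1/n)\alpha(D_c)$, and likewise for $\beta$. Since $0\le C(c)-\alpha(D_c)\le E$, Lemma~\ref{lem:dense} separates the tails.

Let $u,v\in R$ be distinct. Up to an error of at most $E$, the difference \eqref{eq:exchange} is a sum of terms $\pm\beta(D_c)$, one for each tail adjacent to exactly one of $u$ and $v$. Each partition that separates $u$ from $v$ supplies two terms, of opposite signs. Let $B$ be the largest absolute value of a term. It comes from the first separating partition, whose two terms have a sum of absolute value at least $B/n$. By \eqref{eq:ratio}, each of the at most eight later terms has absolute value at most
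\[
B\bigl(1-1/(4\sqrt n)\bigr)^{\delta-1}\le n^{-10}B.
\]
Also $E\le n^{-10}B$. Hence $C(u)\ne C(v)$.
\end{proof}

Propositions~\ref{prop:sparse} and~\ref{prop:dense} prove Theorem~\ref{thm:main}(iii). Part (ii) follows from Proposition~\ref{prop:sparse} when $\delta\in\{3,4\}$, and from part (iii) when $\delta\ge5$.

\section{Minimum degree one and two}
\label{sec:small}

Here we use a threshold-type host in which neighbourhood inclusion orders all but at most $28$ pairs of vertices. Each remaining pair can tie for only a few sizes of the host.

Let $S$ be the graph on $\{1,\dots,6\}$ with edges $13$, $15$, $25$, $26$, $34$, $36$, $45$, $46$, $56$. Its vertices have the following counts.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
vertex & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\
\midrule
degree & $2$ & $2$ & $3$ & $3$ & $4$ & $4$\\
$P_3$-degree & $6$ & $7$ & $9$ & $11$ & $13$ & $14$\\
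$K_3$-degree & $0$ & $1$ & $1$ & $2$ & $2$ & $3$\\
\bottomrule
\end{tabular}
\end{center}

If $\delta=1$, let $Q=\{q_1\}$ and $T=\varnothing$. If $\delta=2$, let $Q=\{q_1,\dots,q_5\}$, and let $T$ consist of three tails with neighbourhoods
\[
\{q_1,q_2\},\qquad\{q_2,q_3,q_5\},\qquad\{q_1,q_2,q_3,q_4\}.
\]
This is the incidence gadget of \cite{schreib} for minimum degree two. Make $K=\{B_1,\dots,B_m\}\cup Q$ a clique, and join every vertex of $S$ to all of $K$. Finally, add vertices $A_1,\dots,A_m$ with $N(A_i)=\{B_{i+1},\dots,B_m\}\cup Q$. The resulting graph $H_m$ is connected, and its order is between $2m+7$ and $2m+14$.

\begin{proposition}
\label{prop:small}
Let $F$ have at least two edges and minimum degree $\delta\in\{1,2\}$. Then $H_m$ is $F$-irregular for all but at most $28(k-1)$ integers $m\ge k$.
\end{proposition}

\begin{proof}
For every $m\ge k$, the values of $C$ satisfy
\begin{equation}
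\label{eq:chain}
T<A_m<\dots<A_1<S<B_1<\dots<B_m<Q,
\end{equation}
where a set stands for each of its members. Indeed, at each step the larger vertex dominates the smaller. It also has a neighbour that the smaller vertex lacks. For the step from $S$ to $B_1$, this holds because every vertex of $S$ has a non-neighbour in $S$.

In each case the extra edge joins some $y\in K$ to some $z\notin K$, and $z$ is adjacent to all of $Q$. Send a vertex of degree $\delta$ to $z$, one of its neighbours to $y$, and its other neighbour, if any, into $Q\setminus\{y\}$. Send the rest of $F$ into $K$, avoiding the smaller vertex. This embedding makes the comparison strict.

It remains to consider the at most $\binom62+\binom52+\binom32=28$ pairs inside $S$, $Q$ or $T$. Keeping any $j$ of the pairs $\{A_i,B_i\}$ and deleting the others turns $H_m$ into $H_j$. So for $v\in S\cup Q\cup T$,
\[
C(v)=\sum_{j=0}^{k-1}\binom mj c_j(v),
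\]
where $c_j(v)$ counts the embeddings into $H_j$ that use $v$ and meet all $j$ pairs. For each remaining pair, the difference of the two values of $C$ is therefore a polynomial in $m$ of degree at most $k-1$. It suffices to show that none of these polynomials vanishes identically. For this purpose we fix $F$ and let $m\to\infty$, with constants depending on $F$.

Let $x,x'\in S$, and classify embeddings by the preimage $J$ of $S$. All vertices of $S$ have the same neighbours outside $S$. Hence
\[
C(x)-C(x')=\sum_J\omega(J)\bigl(e_J(x)-e_J(x')\bigr),
\]
where $e_J(x)$ counts the embeddings of $F[J]$ into $S$ that use $x$, and $\omega(J)$ counts the extensions of any one of them outside $S$. The clique $K$ shows that $\omega(J)=\Theta(m^{k-|J|})$. If $F[J]$ has no edge, then $e_J$ is constant. If it has one edge, then $e_J(x)$ depends only on the degree of $x$ in $S$.

If $x$ and $x'$ have different degrees, the terms with $F[J]\cong K_2$ have a common nonzero sign and dominate the sum. Suppose that the degrees are equal. If $F$ contains $P_3$, the terms with $F[J]\cong P_3$ or $K_3$ dominate, and by the table they have a common nonzero sign. Otherwise $F$ is a matching with at least two edges. The graphs $S-x$ and $S-x'$ have equally many edges but different numbers of copies of $P_3$, so they have different numbers of copies of $2K_2$. The terms with $F[J]\cong2K_2$ then dominate and have a common nonzero sign.

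Finally, let $\delta=2$. We compare within $Q$ and $T$ as in \cite{schreib}. An embedding that uses a tail meets $Q\cup T$ in at least three vertices, and only $O(m^{k-4})$ embeddings meet it in four or more. Prescribe a tail and an ordered pair of its neighbours. The number $\kappa$ of embeddings that meet $Q\cup T$ in exactly these three vertices does not depend on the choice, if for each vertex of degree two in $F$ we fix an order of its neighbours and match it to the ordered pair. This is because $Q$ is a clique joined to everything outside $T$. Moreover, $\kappa=\Theta(m^{k-3})$.

Up to $O(m^{k-4})$, the three tails therefore have values $2\kappa$, $6\kappa$, $12\kappa$. Embeddings that use no tail contribute equally to all vertices of $Q$. The other embeddings contribute $8\kappa$, $12\kappa$, $10\kappa$, $6\kappa$, $4\kappa$ to $q_1,\dots,q_5$, with the same error. So all the differences are nonzero for large $m$.
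\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $F_0$ be $F$ without its isolated vertices. If $\delta(F_0)\ge3$, apply part (ii) to $F_0$ with $n=\max\{2k,n_0\}$, where $n_0$ is large enough that $n^{0.92}\le n/2$. Otherwise, Proposition~\ref{prop:small} gives an $F_0$-irregular graph $H_m$ with $k\le m\le29k-28$, whose order is at most $58k$. In both cases the host has more than $k$ vertices, so it is $F$-irregular by Section~\ref{sec:prelim}.
\end{proof}

\section{Complete patterns}
\label{sec:clique}

Write $f(v)$ for the number of $k$-cliques containing $v$. The identity \eqref{eq:exchange} holds with $k$-cliques in place of embeddings. The next two lemmas prove Theorem~\ref{thm:clique}.

\begin{lemma}
\label{lem:lower}
If a $K_k$-irregular graph has $k+t$ vertices, then $t\ge\sqrt{8k}-O(k^{1/4})$.
\end{lemma}

\begin{proof}
At most one vertex lies in no $k$-clique. Delete it if it exists; this changes no other value of $f$. Let $R$ be a maximum clique, of order $k+\sigma$, and let $T$ be the set of the other $\tau$ vertices. Then $\sigma\ge0$ and $\sigma+\tau\le t$.

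For $X\subset T$, let $M(X)$ be the set of vertices of $R$ with a non-neighbour in $X$. If $X$ is a clique, then so is $X\cup(R\setminus M(X))$, and hence
\begin{equation}
\label{eq:hall}
|M(X)|\ge|X|.
\end{equation}
If $X=K\cap T$ for a $k$-clique $K$, then $K\setminus X\subset R\setminus M(X)$, and hence
\begin{equation}
\label{eq:room}
|M(X)|\le\sigma+|X|\le t.
\end{equation}

Start with $U=\varnothing$. While some $k$-clique $K$ has at least $\sqrt t$ vertices in $T\setminus U$, add $K\cap T$ to $U$. This process takes at most $\sqrt t$ steps, so \eqref{eq:room} gives $|M(U)|\le t^{3/2}$ at the end. For $c\in T\setminus U$, choose a $k$-clique $K$ containing $c$, and put $X=K\cap T$. By \eqref{eq:hall} and \eqref{eq:room},
\[
|M(\{c\})\setminus M(U)|\le|M(X)|-|M(X\cap U)|\le\sigma+|X\setminus U|\le\sigma+\sqrt t.
\]

Two vertices of $R$ with the same non-neighbours would be exchanged by an automorphism. So at most $\tau+1$ vertices of $R$ have fewer than two non-neighbours. All non-neighbours of a vertex of $R\setminus M(U)$ lie in $T\setminus U$. Counting the non-edges between these two sets gives
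\[
2\bigl(k-t^{3/2}-\tau-1\bigr)\le\tau(\sigma+\sqrt t)\le t^2/4+t^{3/2}.
\]
Thus $8k\le t^2+O(t^{3/2})$, which proves the lemma.
\end{proof}

To come close to equality, almost every vertex of the clique must miss exactly two tails, and almost every tail must miss about $\sqrt{2k}$ vertices. We therefore give the tails equal numbers of non-neighbours in the clique, and distinguish them by $O(\log k)$ auxiliary vertices.

\begin{lemma}
\label{lem:upper}
For large $k$, there is a connected $K_k$-irregular graph of order $k+\sqrt{8k}+O(k^{1/4})$.
\end{lemma}

\begin{proof}
Put $q=\lceil\sqrt{2k}\rceil+2$ and $M=q^2-2q-2k$, so that $M=\Theta(\sqrt k)$. Let $a$ be the largest integer with $a\equiv q\pmod2$ and $a^2\le M$. Then $a\ge1$, and both $a$ and $M-a^2$ are $O(k^{1/4})$. Put $\tau=q+a$ and $h=q-a$. Since $\tau$ is even and $h<\tau$, there is an $h$-regular graph $\Gamma$ on $T=\{1,\dots,\tau\}$. It has $k+q+(M-a^2)/2$ edges.

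Choose $r=O(\log k)$ large enough to write each $c\in T$ and its square in binary, in two fixed disjoint blocks of the positions $2,\dots,r$. Let $L_c\subset\{2,\dots,r\}$ be the set of positions holding a $1$. The sum of the indicator vectors of $L_c$ and $L_{c'}$ determines $c+c'$ and $c^2+c'^2$, and hence determines $\{c,c'\}$. This is the usual parabola construction of a Sidon set.

The host has a clique $R=E(\Gamma)\cup\{y_1,\dots,y_r\}$ and two independent sets, $T$ and $Z=\{z_1,\dots,z_r\}$. Its other edges are as follows.
\begin{itemize}
\item Join $c\in T$ to all of $R$ except the $h$ edges of $\Gamma$ at $c$.
\item Join $z_i$ to all of $R$ except $y_1,\dots,y_i$.
\item Join $c$ to $z_i$ exactly when $i\in L_c$.
\end{itemize}
The host is connected and has order $k+2q+O(k^{1/4})$, as required. Its clique $R$ has order $N$ with $k+h+r\le N\le k+O(\sqrt k)$. Consequently, for large $k$,
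\begin{equation}
\label{eq:quarter}
0<\binom{x-1}{j}\le\frac14\binom xj\qquad(k\le x\le N,\ \ k-3\le j\le k-1).
\end{equation}
Every $k$-clique has at most one vertex in $T$ and at most one in $Z$.

For $c\in T$ we have
\[
f(c)=\binom{N-h}{k-1}+\sum_{i\in L_c}\binom{N-h-i}{k-2}.
\]
By \eqref{eq:quarter}, this number determines $L_c$, so $f$ is injective on $T$.

Let $e=cc'$ be an edge of $\Gamma$. The number of $k$-cliques through $e$ that avoid $T$ does not depend on $e$. For each $c''\in T\setminus\{c,c'\}$, the number of $k$-cliques through $e$ and $c''$ is
\[
W_{c''}=\binom{N-h-1}{k-2}+\sum_{i\in L_{c''}}\binom{N-h-i-1}{k-3}.
\]
So $f(e)$ is a constant minus $W_c+W_{c'}$. By \eqref{eq:quarter}, each binomial coefficient indexed by $i$ exceeds twice the sum of the later ones. Hence $W_c+W_{c'}$ determines the sum of the indicator vectors of $L_c$ and $L_{c'}$, and $f$ is injective on $E(\Gamma)$.

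It remains to prove that the values of $f$ satisfy
\[
T<z_r<\dots<z_1<y_1<\dots<y_r<E(\Gamma).
\]
Put $B=\binom{N-r-1}{k-2}$. By \eqref{eq:quarter},
\[
\sum_{c\in T}f(c)\le\tau(r+1)\binom{N-h}{k-2}\le\tau(r+1)4^{r+1-h}B=o(B).
\]
Thus $f(z_i)=\binom{N-i}{k-1}+o(B)$, and the main term is at least $B$. With \eqref{eq:quarter}, this gives the chain up to $z_1$.

Next, $y_1$ dominates $z_1$, and $y_{i+1}$ dominates $y_i$. These comparisons are strict, because the edges $y_1c$, for $c\in T$, and $y_{i+1}z_i$ extend to $k$-cliques by vertices of $E(\Gamma)$. Finally, let $e=cc'\in E(\Gamma)$. The $k$-cliques consisting of $e$, $z_r$ and $k-2$ further vertices of $E(\Gamma)$ show that $\Delta(e,y_r)\ge B$. On the other hand, $\Delta(y_r,e)\le f(c)+f(c')=o(B)$. So $f(y_r)<f(e)$ by \eqref{eq:exchange}.
\end{proof}

\section{Tool and computational resource disclosure}

The proofs and the text were produced by an AI language model. No step depends on a computer calculation, and the arguments have not been checked in a proof assistant.

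\end{document}
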